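\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\x}{\underline{x}}
\newcommand{\uu}{\mathbf{u}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Strong invariance of Welschinger invariants]{A direct proof of
  the strong invariance of Welschinger invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brugall\'e proved that the Welschinger invariants of a real rational
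surface do not depend on how the real points, whether interpolated or
blown up, are distributed among the components of the real part. We
give a proof that uses neither the symplectic sum formula nor the
deformation classification of real rational surfaces.

When a node $z^2=xy$ is smoothed to $z^2-xy=t$, a rational curve
through the node follows the smoothing once for each choice of a square
root of $t$ on each of its branches. No bubbling occurs, and the signs
are read off in an explicit chart. An induction based on Comessatti's
list of minimal surfaces then gives the theorem.
\end{abstract}
\maketitle

\section{Main result}\label{sec:main}

By a \emph{real surface} we mean a non-singular complex projective
surface $X$ with an anti-holomorphic involution $\tau$ whose fixed
locus $\R X$ is not empty. It is called \emph{rational} if it is
rational over $\C$. We fix a K\"ahler form with
$\tau^*\omega=-\omega$, and call an almost complex structure
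\emph{compatible} if it is $\omega$-tame and makes $\tau$
anti-holomorphic. Homology has integer coefficients unless stated
otherwise.

Let $d\in H_2(X)$ satisfy $n=c_1(X)\cdot d-1\ge 0$. Take a
$\tau$-invariant set $\x$ of $n$ points containing exactly $s$ pairs of
non-real points, and let $\rho$ record the number of points of $\x$ on
each component of $\R X$. For a generic compatible $J$, put
\[
W_{X,\rho}(d;s)=\sum_C(-1)^{m(C)}.
\]
The sum is over the real rational $J$-holomorphic curves of class $d$
containing $\x$, and $m(C)$ counts the real nodes of $C$ whose two
branches are exchanged by $\tau$. By Welschinger's theorem
\cite{Wel05,Wel15}, this number is the same for all $J$ and all $\x$
with given $\rho$ and $s$, and is constant under real deformations of
$X$. It is zero unless $\tau_*d=-d$.

\begin{thm}[Brugall\'e]\label{thm:main}
Let $M$ be a real rational surface, and let $X$ be its blow-up at $p$
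real points and $q$ pairs of conjugate points, all distinct. Use the
exceptional classes to identify $H_2(X)$ with
$H_2(M)\oplus\Z^{p+2q}$. Then $W_{X,\rho}(d;s)$ depends neither on
$\rho$ nor on the position of the blown-up points.
\end{thm}

\begin{rem}
For $M$ minimal and $p,q$ fixed, the deformations of the surfaces $X$
form what is called a homological equivalence class in \cite{Bru20}.
Theorem \ref{thm:main} is thus the full statement of
\cite[Theorem 1.3]{Bru20}, the main result of that paper.
\end{rem}

We keep Brugall\'e's plan, which is to reach a surface with connected
real part through nodal degenerations, using a surgery formula at each
node. His proof has three ingredients, and we replace each of them by
something more elementary.
\begin{itemize}
\item The first is the degeneration formula
  \cite[Theorem 2.5]{BP15}, a real version of the symplectic sum
  formula. There the surface breaks into two pieces, the curves break
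  with it, and they have to be glued back. We stay in the total space
  of the nodal degeneration, where the curves do not break. The
  implicit function theorem is then enough.
\item The second is the elimination of the relative curve counts by an
  identity between multiple sums of binomial coefficients. Here the
  cancellation takes place for each limit curve separately, and reads
  $(1-1)^a=0$.
\item The third is the deformation classification of real rational
  surfaces \cite{DK02}, together with the rigid isotopy classifications
  of plane quartics and of cubic sections of a cone. We use only the
  classical list of minimal surfaces. For a minimal del Pezzo surface,
  the first node met along a suitable pencil is forced to be of the
  right kind, and this allows an induction.
\end{itemize}
Besides this list and Welschinger's theorem, which is needed to state
the result, we quote only standard facts about Lefschetz degenerations
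and about compactness and transversality of holomorphic spheres. No
statement from \cite{Bru20} or \cite{BP15} is used.

Several ideas below come from earlier work. That each branch through
the node offers two choices goes back to Abramovich and Bertram
\cite{AB01} and to Vakil \cite{Vak00}. Real versions appear in
\cite{BP15,IKS15}, and a version for del Pezzo surfaces over more
general fields, also proved with a reducible central fiber, appears in
\cite{BW25}. The chart we use is a chart of Atiyah's small resolution
\cite{Ati58}. We count nodes with two real branches instead of solitary
nodes, as Finashin and Kharlamov do in their study of wall-crossing
\cite{FK22,FK26}, which builds on Brugall\'e's results. Finally, the
equality proved in Lemma \ref{lem:bir} is the simplest of the blow-up
formulas studied by Ding and Hu \cite{DH18}.

\medskip
Section \ref{sec:surgery} states and proves the surgery formula.
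Theorem \ref{thm:main} is deduced from it in Section \ref{sec:proof}.

\section{Surgery through a real node}\label{sec:surgery}

Let $\pi:\X\to\Delta$ be a proper holomorphic map from a K\"ahler
threefold to a disc centered at $0$, whose fibers $X_t$ are projective
surfaces. Let $\tau$ be an anti-holomorphic involution of $\X$ covering
complex conjugation. Assume that $\pi$ has a single critical point
$o\in X_0$, and that it is non-degenerate. We shrink $\Delta$ whenever
needed, and write $X_-$ and $X_+$ for $X_t$ with $t<0$ and $t>0$.

Fix a small closed invariant ball $B$ around $o$. The family is
smoothly trivial outside $B$. For $t\neq0$, the set $X_t\cap B$ is a
tubular neighborhood of the vanishing sphere $S$, and
\[
[S]^2=-2,\qquad c_1(X_t)\cdot [S]=0.
\]
In suitable real holomorphic coordinates near $o$, the map $\pi$ is a
diagonal quadratic form, with $\lambda$ negative squares say. For $t<0$
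the sphere $S$ is then a round sphere in
$\R^\lambda\times(i\R)^{3-\lambda}$, and for $t>0$ it is a round sphere
in $(i\R)^\lambda\times\R^{3-\lambda}$. Hence
\begin{equation}\label{eq:S}
\tau_*[S]=(-1)^{3-\lambda}[S]\ \text{ in } X_-,\qquad
\tau_*[S]=(-1)^{\lambda}[S]\ \text{ in } X_+.
\end{equation}
We call $\X$ a \emph{conical family} if $\lambda=1$, that is, if
\[
\pi=z^2-xy
\]
in some real coordinates. Near $o$, the real part of $X_-$ is then a
two-sheeted hyperboloid, and that of $X_+$ is a one-sheeted
hyperboloid.

Let $\X$ be conical, let $Z\to X_0$ be the blow-up of the node, and let
$E\subset Z$ be the exceptional $(-2)$-curve. The space $\X$ retracts
by deformation onto $X_0$, which is obtained from $X_t$ by collapsing
$S$, and from $Z$ by collapsing $E$. So the kernels of
$H_2(X_t)\to H_2(\X)$ and $H_2(Z)\to H_2(\X)$ are generated by $[S]$
and $[E]$ respectively.

By \eqref{eq:S}, a class $d\in H_2(X_-)$ with $\tau_*d=-d$ is
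orthogonal to $[S]$. It is therefore represented by a cycle outside
$B$. This cycle defines classes in every $X_t$, in $Z$ and in $\X$, all
denoted by $d$. In $X_+$ it is the only class orthogonal to $[S]$ with
the given image in $H_2(\X)$.

The following is the case of \cite[Theorem 2.1]{Bru20} that we need.

\begin{thm}\label{thm:surgery}
Let $\X$ be a conical family, and let $d\in H_2(X_-)$ satisfy
$\tau_*d=-d$. Let $\x(t)$ be a $\tau$-invariant set of
$n=c_1(X_-)\cdot d-1\geq 0$ disjoint holomorphic sections of $\pi$,
with $s$ non-real pairs. Denote by $\rho_\pm$ the distribution of the
real sections among the components of $\R X_\pm$. Then
\[
W_{X_-,\rho_-}(d;s)=\sum_{k\in\Z}(-1)^k\,W_{X_+,\rho_+}(d+k[S];s).
\]
\end{thm}

Before the proof we recall two standard facts. Stable maps have genus
zero and no marked points. A \emph{nodal sphere} is a holomorphic
immersion of $\CP^1$ whose only multiple points are transverse double
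points.

The first fact is automatic transversality \cite{Gro85,HLS97}.

\begin{lem}\label{lem:persist}
Let $\Sigma$ be an embedded $J$-holomorphic sphere in an almost complex
$4$-manifold, with $[\Sigma]^2=n-1$, and choose $n\ge0$ distinct points
on it. After a small perturbation of $J$ and of the points, exactly one
holomorphic sphere close to $\Sigma$ passes through the points.
\end{lem}

Indeed, the normal Cauchy--Riemann operator twisted by the points acts
on a line bundle of degree $-1$, so it is invertible and the implicit
function theorem applies. Two distinct solutions would meet in at least
$n>[\Sigma]^2$ points.

Lemma \ref{lem:persist} applies to an immersed sphere with $c_1=n+1$,
after pulling $J$ back to its normal disc bundle. Together with Gromov
compactness, this shows that \emph{a compatible $J$ computes
$W_{X,\rho}(d;s)$ as soon as every stable map of class $d$ through $\x$
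is a nodal sphere with no node on $\x$}. These curves are then finite
in number, and they deform bijectively, with their real structures and
signs, when $J$ is made generic.

The second fact is the usual dimension count.

\begin{lem}\label{lem:generic}
Let $Z$ be a real surface, $U\subset Z$ a closed invariant set, and
$E\subset U$ either a non-singular real curve or an invariant finite
set. Let $\x\subset Z\setminus U$ be an invariant set of $n\geq 0$
points. Let $J$ be generic among the compatible structures that are
close to the complex structure of $Z$ and equal to it on $U$.

Suppose that $C_1,\dots,C_k$ are distinct simple $J$-holomorphic
spheres, none contained in $U$, that their union contains $\x$, and
that $\sum\mu_i\,c_1(Z)\cdot [C_i]=n+1$ for some integers $\mu_i\ge1$.
Then $k=\mu_1=1$, and $C_1$ is a nodal sphere with no node on
$\x\cup E$. It is transverse to $E$, which means disjoint from $E$ if
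$E$ is finite.
\end{lem}

\begin{proof}
Freezing $J$ on $U$ does not affect the standard argument, for which
see \cite[Section 3.4]{MS12}, \cite[Section 1]{Wel05} and
\cite[Appendix A]{Zeh15}. A simple sphere $C\not\subset U$ has an
injective point outside $U\cup\R Z$, and outside $\tau(C)$ if $C$ is
not real. Near that point $J$ can be varied freely, the variation being
extended by symmetry. By unique continuation, such variations span the
cokernel of the linearized Cauchy--Riemann operator, even when it is
restricted to sections whose $1$-jet vanishes at finitely many points.
So the universal moduli spaces of real and of non-real simple spheres
not contained in $U$ are manifolds. On them, the evaluation of $1$-jets
at distinct points (equivariant jets, for real spheres) is a
submersion.

By the Sard--Smale theorem, the spheres $C$ through $l$ given points of
$\x$ form a space of real dimension $c_1(Z)\cdot [C]-1-l$ in the real
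case, and twice that in the non-real case. In this space, each of the
following occurs in positive codimension: a critical point, a
self-tangency, a triple point, a double point on $\x\cup E$, a
non-transverse intersection with $E$. In particular
$c_1(Z)\cdot [C_i]\ge1$, and
\[
n\le\sum_{i=1}^k\bigl(c_1(Z)\cdot [C_i]-1\bigr)\le n+1-k,
\]
where the second inequality is strict if some $\mu_i>1$. Hence
$k=\mu_1=1$. The curve $C_1$ lies in a space of dimension zero, so it
has none of the listed degeneracies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
Sections avoid the critical point, so we may assume that they avoid
$B$. Choose $J$ on $Z$ by Lemma \ref{lem:generic}, with $U$ the
preimage of $B$ and $\x=\x(0)$. Extend it to a compatible structure on
$\X$ which is the given complex structure $J_0$ near $o$, and for which
the fibers are $J$-holomorphic. To do so, write $J=AJ_0A^{-1}$ with
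$A=\frac12(1-JJ_0)$, and extend $A-1$ to a small equivariant
endomorphism of $T\X$ that vanishes near $o$ and preserves $\ker d\pi$.

Let $\CC_t$ be the set of stable maps to $X_t$ that pass through
$\x(t)$ and have class $d$ \emph{in $H_2(\X)$}. For $t\ne0$, these are
the stable maps through $\x(t)$ in all the classes $d+k[S]$.

\smallskip\noindent\emph{Step 1: the curves do not break.}
The non-constant components of an element of $\CC_0$ lift to $Z$. None
of them lies in $U$, since $B\subset\C^3$ contains no compact curve.
Their total class is $d+l[E]$ for some $l\in\Z$, and has Chern number
$n+1$. By Lemma \ref{lem:generic} there is only one such component, and
by stability there is no constant one. So every element of $\CC_0$ is
the image of a nodal sphere $C\subset Z$ which meets $E$ transversally
at distinct points. The number of these points, that is, of branches of
the curve at $o$, equals $[C]\cdot [E]=-2l$ and is \emph{even}.

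By Gromov compactness in $\X$, the set $\CC_0$ is compact, and for
small $t$ every element of $\CC_t$ is a map $\CP^1\to\X$ that is
$C^\infty$-close to an element of $\CC_0$.

\smallskip\noindent\emph{Step 2: one square root of $t$ for each
branch.}
Fix $C\in\CC_0$, and index its branches at $o$ by $j$. We claim that
for small $t$ \emph{the elements of $\CC_t$ close to $C$ are in
bijection with the tuples $\uu=(u_j)$ of complex numbers such that
$u_j^2=t$ for all $j$.}

After a real linear change of coordinates preserving $z^2-xy$, no
branch is tangent to the plane $x=0$. Put
\[
\psi_u(x,w)=\bigl(x,\ w(xw+2u),\ xw+u\bigr).
\]
For $u\neq0$ this is an open embedding of $\C^2$ into the quadric
$z^2-xy=u^2$. For $u=0$ it gives a chart of $Z$ in which $E=\{x=0\}$.
In this chart the branches of $C$ are pairwise disjoint graphs
$w=w_j(x)$ over a disc $|x|\le2\eta$. We take $\eta$ so small that they
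contain no node of $C$ and lie in the region where $J=J_0$.

Let $C'\in\CC_t$ be close to $C$. Its $j$-th branch is a holomorphic
graph $(x,y_j(x),z_j(x))$ over the same disc. Define
\[
u_j=z_j(0),\qquad v_j(x)=\frac{z_j(x)-u_j}{x}.
\]
The equation $z_j^2-xy_j=t$ shows that $u_j^2=t$, and that the branch
is
\begin{equation}\label{eq:branch}
x\longmapsto\psi_{u_j}\bigl(x,v_j(x)\bigr).
\end{equation}
The function $v_j$ is holomorphic and close to $w_j$ on the boundary
circle, hence on the whole disc by the maximum principle.

It remains to see that each tuple occurs exactly once. Fix signs
$\epsilon_j$, and write $t=u^2$ and $u_j=\epsilon_ju$. Extend the
immersion $\CP^1\to Z$ that parametrizes $C$ to a local diffeomorphism
$\phi_0:N\to Z$, where $N$ is a thin normal disc bundle. Then $(x,w)$
are coordinates on $N$ along each branch. For small $u\ne0$, define a
local diffeomorphism $\phi_u:N\to X_{u^2}$ as follows.
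\begin{itemize}
\item On the part $|x|\le\eta$ along the $j$-th branch, it is
  $\psi_{\epsilon_ju}(x,w)$.
\item Outside the parts $|x|<2\eta$, it is $\phi_0$ followed by a
  smooth trivialization of $\pi$ away from $o$.
\item On the parts $\eta\le|x|\le2\eta$, both maps stay away from $o$
  and tend to $\phi_0$ with all derivatives. We interpolate between
  them in the trivialization, using a cut-off function.
\end{itemize}
On the parts $|x|\le\eta$, the structure $\phi_u^*J$ is the standard
one in the coordinates $(x,w)$, whatever $u$ is. Hence $\phi_u^*J$
tends smoothly to $\phi_0^*J$ on all of $N$. The points of $\x(u^2)$
lift to $n$ points tending to the zero section, which has
self-intersection $c_1(Z)\cdot [C]-2=n-1$. By Lemma \ref{lem:persist},
exactly one $\phi_u^*J$-holomorphic sphere near the zero section passes
through them. Its image $C_\uu$ is an element of $\CC_t$ close to $C$
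with tuple $\uu$. Conversely, by \eqref{eq:branch}, every $C'$ with
tuple $\uu$ lifts through $\phi_u$ to such a sphere. This proves the
claim for $t\neq0$.

For $t=0$, the same uniqueness shows that $C$ is isolated in $\CC_0$.
So $\CC_0$ is finite, and for small $t$ the set $\CC_t$ consists
precisely of the curves $C_\uu$.

\smallskip\noindent\emph{Step 3: the nodes.}
Let $t\ne0$. The curve $C_\uu$ is immersed, and it has one node near
each node of $C$. Any other multiple point is an intersection of two
branches \eqref{eq:branch}, say the $i$-th and the $j$-th. Their
$z$-coordinates agree when
\[
x\bigl(v_i(x)-v_j(x)\bigr)=u_j-u_i .
\]
Since $w_i-w_j$ has no zero, Rouch\'e's theorem shows that this
equation has exactly one root in the disc, and that the root is simple.
If $u_i=u_j$ the root is $x=0$, where the $y$-coordinates
$2u_iv_i(0)$ and $2u_iv_j(0)$ differ. If $u_i\neq u_j$ the root is not
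$0$, so the coordinates $y=(z^2-t)/x$ agree too. Thus \emph{two
branches are disjoint if $u_i=u_j$, and meet once, transversally, if
$u_i=-u_j$.}

Among any three branches two are disjoint, so $C_\uu$ is a nodal
sphere. It has no node on $\x(t)$. Therefore, for small real $t\ne0$,
the set $\CC_t$ computes all the invariants in the statement.

\smallskip\noindent\emph{Step 4: the signs.}
Let $t\neq0$ be real. By Step 2, the curve $C_\uu$ is real if and only
if $C$ is real and $u_{\tau(j)}=\overline{u_j}$ for all $j$. Let $C$ be
real, with $a$ real branches and $b$ pairs of conjugate branches at
$o$. By Step 1, $a$ is even. Each conjugate pair offers two choices,
whatever the sign of $t$. Each real branch offers two choices if $t>0$,
and none if $t<0$.

Denote by $h$ the number of nodes with two real branches. If $u_j>0$ on
exactly $e$ of the real branches, Step 3 gives
\[
h(C_\uu)=h(C)+e(a-e)\equiv h(C)+e \pmod 2 .
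\]
Now sum $(-1)^{h(C_\uu)}$ over the real curves $C_\uu$. If $a=0$, the
sum is $(-1)^{h(C)}2^b$ for both signs of $t$. If $a>0$, it is empty
for $t<0$, and equals $(-1)^{h(C)}2^b(1-1)^a=0$ for $t>0$. Hence
\emph{the sum of $(-1)^h$ over the real elements of $\CC_t$ is the same
for $t<0$ and for $t>0$.}

By adjunction, a nodal sphere of class $d+k[S]$ has $\delta-k^2$ nodes,
where $\delta=\frac12(d^2-n+1)$. The non-real nodes of a real curve
come in pairs, so $(-1)^h=(-1)^{\delta}(-1)^k(-1)^m$. For $t<0$, only
$k=0$ carries real curves, by \eqref{eq:S}. Dividing by $(-1)^\delta$
gives the formula.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Call a real rational surface $M$ \emph{uniform} if Theorem
\ref{thm:main} holds for $M$, for all $p,q,d$ and $s$. By Welschinger's
theorem, $W_{X,\rho}(d;s)$ can only depend on which component of $\R M$
contains each real point, blown up or interpolated. So $M$ is uniform
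if $\R M$ is connected, and uniformity is preserved by real
deformations.

\begin{lem}\label{lem:bir}
Uniformity is preserved by real birational maps.
\end{lem}

\begin{proof}
Such a map factors into blow-ups and blow-downs. It is therefore enough
to compare $M$ with its blow-up $M'$ at a real point or conjugate pair
$c$. Up to a small move of the points, the blow-ups of $M'$ are the
surfaces $X'$ obtained by blowing up $c$ in a blow-up $X$ of $M$. So
$M'$ is uniform if $M$ is.

For the converse it suffices to show that
$W_{X',\rho}(d;s)=W_{X,\rho}(d;s)$ for $d\in H_2(X)\subset H_2(X')$.
Apply Lemma \ref{lem:generic} to $X$, with $E=c$ and $U$ a union of
small balls around $c$. Every stable map of class $d$ through $\x$ is
then a nodal sphere that misses $c$ and has no node on $\x$. The
structure $J$ lifts to a compatible structure on $X'$. A stable map to
$X'$ of class $d$ through $\x$ projects onto one of these spheres, so
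it misses the exceptional curves. Both invariants thus count the same
curves.
\end{proof}

We use Comessatti's description of minimal surfaces
\cite{Com12,Com14} in the following form; see
\cite[Theorems 1.9, 2.2 and 4.6]{Kol97}, and
\cite[Theorem III.3.5]{Kol96} for the equations in (2) and (3). A real
rational surface with disconnected real part can be blown down over
$\R$ to one of the following.
\begin{enumerate}
\item A conic bundle with $2\ell\ge4$ singular fibers, each made of two
  conjugate lines. It is birational over $\R$ to $x^2+y^2=f(z)$, where
  $f$ has degree $2\ell$ and all its roots are real and simple.
\item A del Pezzo surface $w^2=f(x_0,x_1,x_2)$ in $\PP(1,1,1,2)$, with
  $f$ of degree $4$. Its real Picard number is $1$, and its real part
  has four components.
\item A del Pezzo surface $w^2=f(x_0,x_1,y)$ in $\PP(1,1,2,3)$, with
  $f=y^3+\cdots$ of weighted degree $6$. Its real Picard number is $1$,
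  and its real part has five components.
\end{enumerate}

Let $\beta(M)$ be the rank of the $\tau$-invariant part of $H_2(M)$. It
does not increase under blow-down. In a conical family $\M$ we have
\begin{equation}\label{eq:beta}
\beta(M_+)=\beta(M_-)-1 .
\end{equation}
Indeed, the spaces $H_2(M_\pm;\Q)/\Q[S]$ are both equivariantly
isomorphic to $H_2(\M;\Q)$, while by \eqref{eq:S} the class $[S]$ is
invariant in $M_-$ and anti-invariant in $M_+$.

\begin{lem}\label{lem:wall}
Let $M$ be a real rational surface with disconnected real part. Then
$M$ is birational over $\R$ to a real deformation of the fiber $M_-$ of
a conical family with $\beta(M_-)\le\beta(M)$.
\end{lem}

\begin{proof}
We may assume that $M$ is in the above list.

In case (1), an affine change of $z$ gives $f=(z^2-1)g$ with $g>0$ on
$[-1,1]$. Consider the conic bundles
$M_t\subset\PP(\OO(\ell)^{\oplus2}\oplus\OO)$ with affine equation
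\[
x^2+y^2=(z^2+t)\,g(z).
\]
They are non-singular for $-1\le t<0$. The surface $M_{-1}$ is
birational to $M$, and both have $\beta=2\ell$. The only singular point
of $M_0$ is the origin, where $t=(x^2+y^2)/g(z)-z^2$ has a
non-degenerate critical point of index $1$. So the family is conical
near $t=0$.

In cases (2) and (3), put $g=(x_0^2+x_1^2+x_2^2)^2$ and
$g=(x_0^2+x_1^2)^3$ respectively, and consider the surfaces
\[
M_t:\quad w^2=f+tg .
\]
Their singular points correspond to those of the curves $f+tg=0$. These
curves are plane quartics, or cubic sections of the quadratic cone that
avoid the vertex. In either linear system, the members with anything
worse than a single node form a subset of codimension at least two, as
in the construction of Lefschetz pencils \cite[Section 2.1]{Voi03}. The
lines of direction $g$ that meet this subset lie in a hypersurface.
After a small real perturbation of $f$, every singular $M_t$ therefore
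has exactly one singular point, which is a node.

For large $t>0$, the set $\R M_t$ has at most two components. In case
(2) it is a double cover of $\R P^2$. In case (3) the cubic $f+tg$ in
$y$ has a single real root for each real $(x_0,x_1)\neq0$, so $\R M_t$
is a union of circles through the point $(0:0:1:1)$. Since $\R M_0$ has
at least four components, there is a smallest $t_0>0$ such that
$M_{t_0}$ is singular.

The node $o$ of $M_{t_0}$ is unique, hence real, and $g(o)>0$. In an
affine chart near $o$, the total space of the family is the graph of
the function $t=(w^2-f)/g$. So it is non-singular, and $t$ has a
non-degenerate critical point at $o$. The index $\lambda$ of this point
is at most $2$, because of the term $w^2$. For $0\le t<t_0$, the
anti-invariant classes of $M_t$ are proportional to $c_1(M_t)$, so none
of them has square $-2$. By \eqref{eq:S}, $\lambda$ is odd. Hence
$\lambda=1$, and the family is conical near $t_0$.
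\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $\beta(M)$ that every real rational surface $M$
is uniform. We may assume that $\R M$ is disconnected. By Lemmas
\ref{lem:bir} and \ref{lem:wall}, we may further assume that $M$ is the
fiber $M_-$ of a conical family $\M$. The fiber $M_+$ is a real
rational surface, and it is uniform by \eqref{eq:beta} and the
induction hypothesis.

Assign a component of $\R M_-$ to each of the real points to be blown
up or interpolated. The set $\R M_-\cap B$ consists of two discs, so
every component of $\R M_-$ has points outside $B$, where the family is
trivial. The assignment is therefore realized by disjoint real
holomorphic sections of $\M$ over a small disc. Add $q+s$ conjugate
pairs of sections, keeping all sections disjoint, and blow up the
appropriate $p+2q$ of them. The result is a conical family $\X$ whose
fibers $X_\pm$ are blow-ups of $M_\pm$.

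The condition $\tau_*d=-d$ does not depend on the assignment. If it
fails, the invariant is zero. If it holds, Theorem \ref{thm:surgery}
gives
\[
W_{X_-,\rho_-}(d;s)=\sum_{k\in\Z}(-1)^k\,W_{X_+,\rho_+}(d+k[S];s).
\]
Passing from $X_-$ to $X_+$ leaves the exceptional coordinates of $d$
unchanged, and transports its component in $H_2(M_-)$ inside $\M$. So
the classes $d+k[S]\in H_2(M_+)\oplus\Z^{p+2q}$ do not depend on the
assignment. Since $M_+$ is uniform, neither does the right-hand side.
Hence $M_-$ is uniform.
\end{proof}

\end{document}
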